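\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\cal A}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}

\begin{document}

\title{Calogero-Moser-Sutherland operators with a product eigenfunction: WDVV equations and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.}
We classify the Schr\"odinger operators
$$L=-\Delta+\sum_{\alpha\in\A_+}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{\sin^2(\alpha,x)}$$
with the formal eigenfunction $\psi_0=\prod_{\alpha\in\A_+}\sin^{-m_\alpha}(\alpha,x)$. Here $\A_+$ is any finite set of pairwise non-collinear vectors in a Euclidean space, and the multiplicities are arbitrary real numbers. We also prove that every irreducible trigonometric $\vee$-system gives a trigonometric solution of the WDVV equations in commutativity form, without the additional hypothesis imposed in earlier work.}

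\section*{Introduction.}

By a {\it configuration} we mean a finite set $\A=-\A$ of non-zero vectors spanning the Euclidean space $\R^n$, with non-zero real multiplicities $m_\alpha=m_{-\alpha}$. It is {\it reduced} if the only multiples of $\alpha\in\A$ in $\A$ are $\pm\alpha$. It is {\it irreducible} if it is not a union of two non-empty mutually orthogonal parts. The part of $\A$ lying in a generic half-space is denoted by $\A_+$.

Let $\A$ be reduced, and let $L$ and $\psi_0$ be as in the abstract. Veselov \cite{V} showed that $\psi_0$ is an eigenfunction of $L$ exactly when the {\it Main Identity}
\begin{equation}\label{main}
\sum_{\alpha\ne\beta\in\A_+}m_\alpha m_\beta(\alpha,\beta)\bigl(\cot(\alpha,x)\cot(\beta,x)+1\bigr)\equiv0
\end{equation}
holds. He deduced that $F=\sum_{\A_+}m_\alpha(\alpha,x)^2\log(\alpha,x)^2$ then solves the generalised WDVV equations
\begin{equation}\label{wdvv}
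F_iF_k^{-1}F_j=F_jF_k^{-1}F_i,\qquad (F_i)_{pq}=\partial_i\partial_p\partial_qF.
\end{equation}
He also asked which locus configurations \cite{CFV} satisfy (\ref{main}).

For non-collinear $\alpha,\beta\in\A$ call $\Gamma=\A\cap(\beta+\Z\alpha)$ an {\it $\alpha$-series}. Feigin \cite{F} related (\ref{main}) to the conditions
\begin{equation}\label{S}
\sum_{\gamma\in\Gamma}m_\gamma(\alpha,\gamma)=0\quad\mbox{for all $\alpha\in\A$ and all $\alpha$-series $\Gamma$},
\end{equation}
which define the {\it trigonometric $\vee$-systems}. He obtained from such systems solutions of (\ref{wdvv}) in $n+1$ variables under one more hypothesis, the proportionality of two bilinear forms on $\Lambda^2\C^n$. This hypothesis, or its degenerate version, is retained in \cite{AF1,AF2}. The systems with at most five vectors were found in \cite{F}, and many further examples in \cite{AF1}. For the rational $\vee$-systems with positive multiplicities, de Borbon, Panov and Veselov \cite{BPV} recently settled the case of rank three with at most 27 vectors.

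Our first result removes the additional hypothesis. Put
$$\nu=\frac1{n(n-1)}\sum_{\alpha,\beta\in\A_+}m_\alpha m_\beta(\alpha,\beta)\bigl((\alpha,\alpha)(\beta,\beta)-(\alpha,\beta)^2\bigr).$$

{\bf Theorem 1.} {\it Let $n\ge2$, and let $\A$ be a reduced irreducible configuration satisfying the Main Identity. Then the function
$${\cal F}(x,y)=\sum_{\alpha\in\A_+}m_\alpha\phi((\alpha,x))+\sqrt\nu\Bigl(\frac{y^3}6+\frac{y\,(x,x)}2\Bigr),\qquad\phi'''=\cot,$$
satisfies ${\cal F}_i{\cal F}_j={\cal F}_j{\cal F}_i$ in orthonormal coordinates. If $\nu\ne0$, then ${\cal F}_y=\sqrt\nu\,I$ is invertible and $\cal F$ solves (\ref{wdvv}). For positive multiplicities $\nu>0$.

The same holds for every irreducible $\A\subset\R^n$ satisfying (\ref{S}), reduced or not. Apart from the positivity statement, it also holds for complex multiplicities and any non-degenerate complex symmetric form $(\cdot,\cdot)$.}

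\medskip
The main result is the full list of solutions of (\ref{main}). It is enough to give the irreducible ones. For a crystallographic root system $R$ and a set $J$ of simple roots, the {\it restriction} $R/J$ is the set of non-zero orthogonal projections of roots to $J^\perp$. The multiplicity of a projection is the number of its preimages.

\medskip
{\bf Theorem 2.} {\it A reduced irreducible configuration in $\R^n$, $n\ge2$, satisfies the Main Identity if and only if, up to a similarity and a common factor of the multiplicities, it belongs to the following list. Vectors are given up to sign, and those of zero multiplicity are omitted.

{\rm (a)} The vectors $P_i-P_j$ with multiplicities $c_ic_j$, where $P_0,\dots,P_N$ are points with $|P_i-P_j|^2=c_i^{-1}+c_j^{-1}$. Either all $c_i$ are positive, or exactly one is negative and $\sum c_i\le0$. Here $n=N$, except that $n=N-1$ when $\sum c_i=0$.

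{\rm (b)} The vectors $e_i\pm e_j$ with multiplicities $c_ic_j$ and $2e_i$ with multiplicities $c_i(c_i+s)/2$. Here $e_1,\dots,e_n$ are orthogonal, $|e_i|^2=c_i^{-1}$ and $s\in\R$.

{\rm (c)} The root systems $B_n,E_6,E_7,E_8,F_4,G_2$ with invariant multiplicities.

{\rm (d)} The five families
$$\begin{array}{l|l}
&\mbox{vector : multiplicity}\\ \hline
K_7& e_1\pm e_2\pm e_3:1,\quad 2e_i:\frac{\lambda_j+\lambda_k-\lambda_i}{2\lambda_i}\\[3pt]
K_{10}& h+g_j:2,\quad 2h-g_j:1,\quad 3h:\frac{b-2a}{3a},\quad g_j-g_l:\frac{8a-b}{3b}\\[3pt]
K_{13}& e_i\pm e_j:p,\quad e_i:2p+q,\quad\frac12(e_1\pm e_2\pm e_3):2q\\[3pt]
K_{15}& f_i+g_j:1,\quad f_i-f_k:\frac{2b-a}{3a},\quad g_j-g_l:\frac{2a-b}{3b}\\[3pt]
K_{18}&\frac12(e_0\pm e_1\pm e_2\pm e_3):1,\quad e_i:\frac{d+1}2,\quad e_i\pm e_j:\frac{d-1}4,\quad e_0:\frac{3-d}{2d}.
\end{array}$$
The indices run over $1,2,3$, and $e_0,\dots,e_3$ are orthogonal. In $K_7$, $|e_i|^2=\lambda_i$ and $\{i,j,k\}=\{1,2,3\}$. In $K_{13}$ and $K_{18}$, $|e_i|=1$ and $|e_0|^2=d$. Finally $\sum f_i=\sum g_j=0$, $|f_i|^2=|h|^2=a$, $|g_j|^2=b$, and $f_i,h\perp g_j$.

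{\rm (e)} The restrictions $E_6/J$ with $J=A_1,A_1^2$; $E_7/J$ with $J=A_1$, $A_1^2$, $A_2$, $A_1A_2$, $A_2^2$; and $E_8/J$ with $J=A_1$, $A_1^2$, $A_2$, $A_1A_2$, $A_3$, $A_2^2$, $A_4$.}

\medskip
As a corollary we answer Veselov's question for real configurations. When collinear vectors are allowed and the multiplicities are positive, we determine the underlying sets.

\medskip
{\bf Theorem 3.} {\it An irreducible configuration in $\R^n$, $n\ge2$, with positive multiplicities satisfying (\ref{S}) is, as a set, linearly equivalent to a restriction of a root system. Conversely, every restriction satisfies (\ref{S}).}

\medskip
Most members of the list are known, and the point of Theorem 2 is its completeness. For (a) and (b) see \cite{CV,AF1}; the description of (a) by orthocentric simplices is in \cite{GLP}. The families $K_7$ and $K_{18}$ are the deformed systems $D(2,1;\lambda)$ and $AB(1,3)$ of \cite{SV}. Restrictions, including $K_{10}$ and $K_{13}$, were studied in \cite{FV,AF1}. We have not found the family $K_{15}$ in the literature. Theorems 2 and 3 use the classification of generalised root systems by Cuntz and M\"uhlherr \cite{CM}, which rests on the computer-assisted classification of finite Weyl groupoids.

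\section*{Series conditions and trigonometric solutions of WDVV equations.}

The cancellation of poles below follows \cite{V,F}, except that we do not assume that $\A$ lies in a lattice. This matters in case (a) with $\sum c_i=0$. In Lemma 1 and Proposition 1 the form and the multiplicities may be complex.

\medskip
{\bf Lemma 1.} {\it If $\Psi(x)=\sum_{\alpha,\beta\in\A_+}k_{\alpha\beta}\cot(\alpha,x)\cot(\beta,x)$ has no poles, then $\Psi\equiv-\sum k_{\alpha\beta}$.}

Take $x_0,v$ with $(\alpha,x_0)$ real and $(\alpha,v)>0$ for $\alpha\in\A_+$. The entire function $\Psi(x_0+zv)$ of $z$ is bounded outside small discs centred at the points of finitely many real arithmetic progressions. By the maximum principle it is bounded, hence constant. As ${\rm Im}\,z\to+\infty$, all the cotangents tend to $-i$. Since $x_0$ ranges over a real form of $\C^n$, the lemma follows.

\medskip
{\bf Lemma 2} (cf. \cite{F}). {\it For a reduced configuration, (\ref{main}) is equivalent to (\ref{S}).}

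By Lemma 1, (\ref{main}) means the absence of poles, that is,
$$\sum_{\beta\in\A\setminus\{\pm\alpha\}}m_\beta(\alpha,\beta)\cot(\beta,x)=0\quad\mbox{whenever }(\alpha,x)=\pi k,\ k\in\Z.$$
On these hyperplanes $\cot(\beta,x)$ is constant along each $\alpha$-series, so (\ref{S}) is sufficient.

Conversely, put $x=\pi k\alpha/|\alpha|^2+zv$ with a generic $v\perp\alpha$. The summand is even in $\beta$, so we keep only the $\beta$ with $(\beta,v)>0$. Expand $\cot w=-i(1+2e^{2iw}+\dots)$ for ${\rm Im}\,z>0$. If $t$ is the least value of $(\beta,v)$, the coefficient of $e^{2itz}$ gives
$$\sum_{(\beta,v)=t}m_\beta(\alpha,\beta)e^{2\pi ik(\alpha,\beta)/|\alpha|^2}=0\quad\mbox{for all }k\in\Z.$$
These $\beta$ lie on a line parallel to $\alpha$. Independence of the characters of $\Z$ gives (\ref{S}) for the series on this line. They then drop out of the sum, and we pass to the next value of $t$. This proves the lemma.

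\medskip
Write $(\alpha\otimes\beta)(c)=(\beta,c)\alpha$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$, and introduce
$$\Phi_a=\sum_{\alpha\in\A_+}m_\alpha(\alpha,a)\cot(\alpha,x)\,\alpha\otimes\alpha,\qquad T_a=\sum_{\alpha\in\A_+}m_\alpha(\alpha,a)\,\alpha\otimes\alpha.$$

{\bf Proposition 1.} {\it If $\A$ is irreducible, $n\ge2$, and (\ref{S}) holds, then}
$$-[\Phi_a,\Phi_b]=[T_a,T_b]=\nu\,a\wedge b.$$

Let $\langle\alpha\wedge\beta,a\wedge b\rangle=(\alpha,a)(\beta,b)-(\alpha,b)(\beta,a)$. Then
$$[\Phi_a,\Phi_b]=\frac12\sum_{\alpha,\beta\in\A_+}m_\alpha m_\beta(\alpha,\beta)\cot(\alpha,x)\cot(\beta,x)\langle\alpha\wedge\beta,a\wedge b\rangle\,\alpha\wedge\beta.$$
Collinear pairs do not contribute, so the poles are at most simple. The summand is even in $\beta$. On a hyperplane $(\alpha,x)=\pi k$, both $\cot(\beta,x)$ and $\alpha\wedge\beta$ are constant along $\alpha$-series, so the residues vanish by (\ref{S}). Lemma 1 gives $-[\Phi_a,\Phi_b]=[T_a,T_b]=\Omega(a\wedge b)$, where
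$$\Omega=\frac12\sum_{\alpha,\beta\in\A_+}m_\alpha m_\beta(\alpha,\beta)\langle\alpha\wedge\beta,\cdot\,\rangle\,\alpha\wedge\beta$$
is a symmetric operator on $\Lambda^2\C^n$. Since $\Phi_a$ does not depend on the choice of $\A_+$, neither does $\Omega$ (cf. \cite{AF1}).

Fix $\alpha\in\A$. Define $\A_+$ by a small perturbation of a generic linear form vanishing on $\alpha$, so that no $\alpha$-series is split between $\A_+$ and $-\A_+$. For $a\perp\alpha$ consider
$$T_a\alpha=\sum_{\beta\in\A_+}m_\beta(\alpha,\beta)(\beta,a)\beta.$$
The vector $(\beta,a)\beta$ is constant modulo $\alpha$ along each series, so $T_a\alpha\in\C\alpha$ by (\ref{S}). Hence $\Omega(a\wedge b)\alpha=0$ for all $a,b\perp\alpha$. By symmetry $\Omega(\alpha\wedge\C^n)$ is orthogonal to $\Lambda^2(\alpha^\perp)$, which means that $\Omega$ preserves $\alpha\wedge\C^n$. Intersecting two such subspaces, we see that every non-zero $\alpha\wedge\beta$ with $\alpha,\beta\in\A$ is an eigenvector of $\Omega$.

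Choose a basis $\alpha_1,\dots,\alpha_n\in\A$, and let $r_{ij}$ be the eigenvalue on $\alpha_i\wedge\alpha_j$. Join $i$ and $k$ if the $i$-th and $k$-th coordinates of some $\gamma\in\A$ are both non-zero. Then $r_{ij}=r_{kj}$ for $j\ne i,k$, since $\gamma\wedge\alpha_j$ is an eigenvector.

This graph is connected. Otherwise $\A$ would consist of two parts with complementary spans. For $\alpha,\beta$ in different parts, the $\alpha$-series of $\beta$ would be $\{\beta\}$, giving $(\alpha,\beta)=0$. In a connected graph any unordered pair of distinct vertices can be moved to any other by steps along edges which keep the two vertices distinct. So $\Omega$ is scalar, and its trace shows that the scalar is $\nu$. The proposition is proved.

\medskip
We can now prove Theorem 1. With $y$ as the first coordinate,
$${\cal F}_y=\sqrt\nu\,I,\qquad{\cal F}_a=\begin{pmatrix}0&\sqrt\nu\,a^t\\ \sqrt\nu\,a&\Phi_a\end{pmatrix}.$$
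Since $\Phi_ab=\Phi_ba$, the only possibly non-zero block of $[{\cal F}_a,{\cal F}_b]$ is $\nu\,a\wedge b+[\Phi_a,\Phi_b]$. It vanishes by Proposition 1.

Suppose the form is Euclidean and all $m_\alpha>0$. Let $a$ maximise $\sum m_\alpha|(\alpha,a)|^3$ on the unit sphere, and choose $\A_+$ with all $(\alpha,a)\ge0$. Then $T_a\ge0$, and $a$ also maximises the cubic form $(T_xx,x)$ on the sphere. Therefore $T_aa=\lambda a$ with $\lambda>0$, and every eigenvalue $\mu$ of $T_a$ on $a^\perp$ satisfies $0\le\mu\le\lambda/2$. Some $\mu$ is positive, since otherwise every $\alpha$ would be parallel or orthogonal to $a$. For a corresponding unit eigenvector $b$ we get $\nu=([T_a,T_b]b,a)=\mu(\lambda-\mu)>0$. This completes the proof.

\medskip
{\bf Remark.} The leading term of Proposition 1 at $x=0$ is $F_iF_j=F_jF_i$ for the rational function $F$, which recovers the theorem of \cite{V}. In case (a) with $\sum c_i=0$ one has $\sum m_\alpha\alpha\otimes\alpha=0$. All $F_k$ are then singular, and only the commutativity form of (\ref{wdvv}) makes sense.

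\section*{Positive multiplicities and generalised root systems.}

Following Dimitrov and Fioresi \cite{DF}, call $\A\cup\{0\}$ a {\it generalised root system} if for all $\alpha,\beta\in\A$:
\begin{itemize}
\item $(\alpha,\beta)>0$ implies $\alpha-\beta\in\A\cup\{0\}$;
\item $(\alpha,\beta)=0$ implies that $\alpha+\beta$ and $\alpha-\beta$ are both in $\A$ or both outside it.
\end{itemize}
We use the following result (\cite{CM}, Theorem 1.1, Section 4 and Table 1).

\medskip
{\bf Theorem} (Cuntz, M\"uhlherr). {\it If $\A\cup\{0\}$ is an irreducible generalised root system of rank $n\ge2$, then $\A$ is linearly equivalent to a restriction of a root system. If moreover $\A$ is reduced and $n\ge3$, it is equivalent to $A_n$, to $B_n$, to
$$D_n^I=\{\pm e_i\pm e_j\}\cup\{\pm2e_i:\ i\in I\},\qquad I\subset\{1,\dots,n\},$$
or to one of $22$ exceptional sets.}

\medskip
In our notation the exceptional sets are the following restrictions $R/J$. We record $|\A_+|$ and the subsystem $R_0=R\cap J^\perp$.
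$$\small\begin{array}{c|cccccccccc}
J&\emptyset&A_1&A_1^2&A_2&A_1A_2&A_3&A_2^2&A_4&D_4&D_5\\ \hline
E_6&36&25&17&15&10\\
R_0&E_6&A_5&A_3&A_2^2&A_2\\ \hline
E_7&63&46&33&30&21&18&13\\
R_0&E_7&D_6&D_4A_1&A_5&A_3&A_3A_1&A_2\\ \hline
E_8&120&91&68&63&46&41&30&25&24&13\\
R_0&E_8&E_7&D_6&E_6&A_5&D_5&A_2^2&A_4&D_4&A_3
\end{array}$$
With roots of squared length 2, all squared lengths in these sets exceed $1/2$, so they are indeed reduced. As sets, $E_6/A_1A_2$, $E_6/A_2$, $E_7/A_3$, $E_8/D_4$ and $E_8/D_5$ are $K_{10}$, $K_{15}$, $K_{18}$, $F_4$ and $K_{13}$. Also $D_3^{\{1\}}$ is $K_7$.

To prove the first part of Theorem 3 we check the two axioms.

Suppose that there are non-collinear $\alpha,\beta$ with $(\alpha,\beta)>0$ and $\alpha-\beta\notin\A$. Take $|\alpha|\ge|\beta|$ with $|\alpha|$ as large as possible. By (\ref{S}) and positivity, $\gamma=k\alpha-\beta\in\A$ for some $k\ge1$, and the least such $k$ is at least 2. Then $|\gamma|>|\alpha|$ and $(\gamma,\alpha)>0$. Hence $\gamma-\alpha\in\A$, contrary to the choice of $k$. So the first axiom holds for non-collinear pairs.

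Next let $\alpha,t\alpha\in\A$ with $0<t<1$. By irreducibility there is $\gamma\in\A$, not collinear with $\alpha$, such that $(\gamma,\alpha)>0$. Subtracting $t\alpha$ repeatedly, we may assume that $0<(\gamma,\alpha)\le t|\alpha|^2$. Then $\gamma-t\alpha$ and $\gamma-\alpha$ are non-collinear vectors of $\A$ with positive product. Their difference $(1-t)\alpha$ is therefore in $\A$.

Finally, let $(\alpha,\beta)=0$ and $\beta+\alpha\in\A$. By (\ref{S}), $\beta-k\alpha\in\A$ for some $k\ge1$. Adding $\alpha$ repeatedly gives $\beta-\alpha\in\A$.

For the converse (cf. \cite{AF1}), let $\bar\alpha\in R/J$ be the projection of a root $\alpha$. The preimage in $R$ of an $\bar\alpha$-series is stable under the reflections in $J$ and in $\alpha$. Its sum is thus orthogonal to $J$ and $\alpha$, hence to $\bar\alpha$, which is (\ref{S}). The same argument works when the roots carry invariant multiplicities. Theorem 3 is proved.

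\section*{Two-dimensional configurations.}

From now on $\A$ is reduced and satisfies (\ref{S}), and the multiplicities have arbitrary signs. Conditions (\ref{S}) are inherited by the intersection of $\A$ with any plane.

\medskip
{\bf Proposition 2.} {\it If $n=2$, then up to signs $\A$ is one of the following:

{\rm (O)} two orthogonal vectors;

{\rm (T)} the three sides of a triangle;

{\rm (B)} two orthogonal vectors $\alpha,\beta$ and the vectors $(\alpha\pm\beta)/2$;

{\rm (Q)} the sides of an acute triangle and the three vectors joining its orthocentre to its vertices.}

By (\ref{S}), a series consisting of one vector is orthogonal to its direction. Call a pair in $\A$ {\it maximal} if it maximises $|\det(\alpha,\beta)|$.

Suppose that the sum or the difference of some maximal pair is in $\A$. Then $\A$ contains the sides of a triangle $Q_1Q_2Q_3$, any two of which form a maximal pair. In barycentric coordinates $\A$ therefore lies in the hexagon $y_1+y_2+y_3=0$, $|y_i|\le1$. Up to sign and numbering, any further vector of $\A$ is $\delta=Q_1-O$, where $O=(p,q,r)$ with $p\ge0$, $q,r>0$.

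Inside the hexagon, the $(Q_2-Q_3)$-series of $\delta$ is $\{\delta\}$. Its series along the other two sides can contain, besides $\delta$, only $Q_2-O$ and $Q_3-O$ respectively. Hence $\delta\perp Q_2-Q_3$, and consequently $Q_2-O,\,Q_3-O\in\A$. Reducedness gives $p>0$. The same argument now applies to these two vectors, so $O$ is the orthocentre. We obtain (T) or (Q).

Otherwise every maximal pair is orthogonal. Take one, $\alpha,\beta$, as a basis. Then $\A\subset[-1,1]^2$. Every other vector $(x,y)\in\A$ has $0<|x|,|y|<1$, since a coordinate $\pm1$ would give a non-orthogonal maximal pair. Its $\alpha$- and $\beta$-series show that all four points of $(x,y)+\Z^2$ in the square belong to $\A$.

If there are no such vectors we have (O). If there are, choose $\delta=(x,y)$ among them with the largest coordinate; by symmetry we may assume $\frac12\le y\le x$. If $x=\frac12$ we have (B). If $x>\frac12$, then $\epsilon=(1-x,1-y)\in\A$ is neither collinear nor orthogonal to $\delta$, so $\epsilon+k\delta\in\A$ for some $k\neq0$. The values $k\ge1$ are impossible, and $k\le-2$ contradicts the choice of $x$. So $(2x-1,2y-1)\in\A$, and $y>\frac12$ by reducedness. But then $(2x-2,2y-2)=-2\epsilon\in\A$, a contradiction. The proposition is proved.

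\medskip
In case (T), with $\alpha+\beta+\gamma=0$, conditions (\ref{S}) read
\begin{equation}\label{T}
m_\alpha:m_\beta:m_\gamma=(\beta,\gamma):(\gamma,\alpha):(\alpha,\beta).
\end{equation}
In particular there is no right angle. In case (B) they say that $(\alpha\pm\beta)/2$ have the same multiplicity $k$, and
\begin{equation}\label{B}
|\alpha|^2(2m_\alpha+k)=|\beta|^2(2m_\beta+k).
\end{equation}
In case (Q) the series along the sides fix the ratios among the three sides and among the three inner vectors. For an equilateral triangle this is $G_2$ with invariant multiplicities. Otherwise two barycentric coordinates of $O$ differ. The series along the third inner vector then have at most two elements and fix the remaining ratio, so the multiplicities are unique up to a factor.

Inspection of the four types gives, in any dimension and for non-collinear $\alpha,\beta\in\A$:

\smallskip
(P1) if $(\alpha,\beta)\ne0$, then $\alpha+\beta\in\A$ or $\alpha-\beta\in\A$;

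(P2) if both $\alpha\pm\beta\in\A$, then $|\alpha|=|\beta|$;

(P3) if $(\alpha,\beta)=0$, then $\alpha+\beta\in\A$ if and only if $\alpha-\beta\in\A$.

\smallskip
\noindent The situation in (P2) occurs only for the short vectors of (B) and of $G_2$.

\section*{Configurations with a bad pair.}

Call distinct $\beta,\gamma\in\A$ a {\it bad pair} if $(\beta,\gamma)>0$ and $\beta-\gamma\notin\A$. If there are no bad pairs, then $\A\cup\{0\}$ is a generalised root system by (P3). Bad pairs do occur when the multiplicities have different signs. Call $\A$ {\it orthocentric} if it consists of the differences of a set of points in which any two segments with four distinct endpoints are orthogonal.

\medskip
{\bf Proposition 3.} {\it An irreducible $\A$ with a bad pair is orthocentric or, as a set, linearly equivalent to $D_n^I$, $K_7$, $K_{10}$, $K_{15}$ or $K_{18}$.}

\medskip
Choose a bad pair $\beta,\gamma$ whose sum $\theta$ is as long as possible. By (P1), $\theta\in\A$. Normalise $|\theta|=1$ and put $\xi(\delta)=(\delta,\theta)$. Then $|\beta|,|\gamma|<1$, and

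\smallskip
(M) if $\delta\ne\epsilon$ are in $\A$, $(\delta,\epsilon)>0$ and $|\delta+\epsilon|>1$, then $\delta-\epsilon\in\A$.

\medskip
{\bf Lemma 3.} {\it $|\xi(\lambda)|<1$ for all $\lambda\in\A\setminus\{\pm\theta\}$.}

Suppose that $\xi(\lambda)\ge1$, $\lambda\ne\theta$, with $\xi(\lambda)$ maximal. Then $|\lambda|>1$. By (M), $\rho=\lambda-\theta\in\A$. Since $(\rho,\theta)\ge0$, (M) or (P3) gives $\sigma=\theta-\rho\in\A$. By (P2), $|\rho|=1$, so $\sigma\perp\lambda$.

The products $(\lambda,\beta)$ and $(\lambda,\gamma)$ are non-negative, for otherwise (M) would produce a vector with larger $\xi$. If both were positive, then $\lambda-\beta$ and $\lambda-\gamma$ would be in $\A$, with product $|\lambda|^2-\xi(\lambda)+(\beta,\gamma)>0$ and sum longer than $\theta$. Then (M) would give $\beta-\gamma\in\A$. So we may assume $\lambda\perp\gamma$, and $\lambda-\beta=\rho+\gamma\in\A$.

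As $\theta=(\lambda+\sigma)/2$, we can write
$$\gamma=\tfrac t2\sigma+w,\qquad\beta=\tfrac12\lambda+\tfrac{1-t}2\sigma-w,\qquad w\perp\lambda,\sigma.$$
The inequality $(\beta,\gamma)>0$ forces $0<t<1$. Hence $(\beta,\sigma)>0$ and $|\beta+\sigma|>1$, so $\beta-\sigma=\rho-\gamma\in\A$. Now (P2) gives $|\gamma|=|\rho|=1$, a contradiction. The lemma is proved.

\medskip
Let $\A_1$ and $\A_0$ be the parts of $\A$ where $0<\xi<1$ and $\xi=0$. By (M), $\delta\mapsto\delta'=\theta-\delta$ is an involution of $\A_1$. By (P1), a vector of $\A_0$ is either orthogonal to $\A_1$ or a difference of two vectors of $\A_1$. Irreducibility then gives

\smallskip
(Z) every vector of $\A_0$ is a difference of two vectors of $\A_1$.

\smallskip
Among the bad pairs with sum $\theta$, choose $\beta$ and $\gamma=\beta'$ with the least value $\xi_0=\xi(\beta)$. Thus $\xi_0\le\frac12$. Put $s=(\beta,\gamma)=\xi_0-|\beta|^2>0$.

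For $\delta\in\A_1\setminus\{\beta,\gamma\}$, at least one of $\delta-\beta$ and $\delta'-\beta=\gamma-\delta$ is in $\A$. Indeed, one of $\delta,\delta'$, say $\delta$, is not orthogonal to $\beta$, and if $\delta+\beta\in\A$, then $(\delta+\beta)'=\delta'-\beta\in\A$. Call $\delta$ {\it two-sided} if both $\delta-\beta$ and $\delta'-\beta$ are in $\A$, and {\it one-sided} if only $\delta-\beta$ is.

\medskip
{\bf Lemma 4.} {\it {\rm (i)} If $\delta$ is two-sided, then $\xi_0\le\xi(\delta)\le1-\xi_0$.

{\rm (ii)} If $\delta$ is two-sided and $\xi(\delta)<1-\xi_0$, then $|\delta|=|\beta|$ and $\delta+\beta$ is two-sided.

{\rm (iii)} If $\delta$ is one-sided, then $\xi(\delta)=\xi_0$, $\delta\perp\gamma$ and $\delta'\perp\beta$.}

(i) If $\delta-\delta'\in\A$, then $\xi(\delta)=\frac12$ by (P2). Otherwise neither the sum nor the difference of $\delta-\beta$ and $\delta-\gamma$ is in $\A$, so these vectors are orthogonal. This says $(\delta,\delta')=s$, so $\delta,\delta'$ is a bad pair, and the choice of $\xi_0$ gives the claim.

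(ii) Here $\gamma-\delta\in\A_1$, so $\delta+\beta\in\A_1$, and $|\delta|=|\beta|$ by (P2). Hence $(\delta+\beta,\gamma)=\xi(\delta)-(\delta,\beta)+s>0$. Also $\delta+\beta\ne\gamma$, since $\gamma-\beta\notin\A$. By (P1) and Lemma 3, $\delta+\beta-\gamma\in\A$.

(iii) If $\xi(\delta)\ge\xi_0$, then $\delta\pm\gamma\notin\A$, so $\delta\perp\gamma$. Likewise $\xi(\delta)\le\xi_0$ implies $\delta'\perp\beta$. Suppose $\xi(\delta)<\xi_0$. Then $\epsilon=\beta-\delta$ is one-sided by (i), so $\beta$ is orthogonal to $\delta'+\epsilon'=2\theta-\beta$, which is false. Suppose $\xi(\delta)>\xi_0$. Then $\epsilon=\delta-\beta\in\A_1\setminus\{\beta,\gamma\}$ is not two-sided by (ii), while $\epsilon'-\beta=\delta'\in\A$. So $\epsilon'$ is one-sided with $\xi(\epsilon')>\xi_0$. Thus $\gamma$ is orthogonal to $\delta+\epsilon'=\theta+\beta$, which is also false. The lemma is proved.

\medskip
We finish the proof of Proposition 3 in three cases.

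\medskip
{\bf Case 1: there are no two-sided vectors.} Let $X$ consist of $\beta$ and the one-sided vectors, so that $\A_1=X\sqcup X'$. The function $(\cdot,\beta)$ takes values in $[0,\xi_0]$ on $\A_1$, and hence, by (Z), in $[-\xi_0,\xi_0]$ on $\A$.

We claim that $\eta=\theta-\delta-\epsilon\notin\A$ for $\delta,\epsilon\in X$. This holds by definition if one of them is $\beta$. Otherwise $(\eta,\beta)=-\xi_0$, and $\eta\in\A$ would imply that one of $\eta\pm\beta$ is in $\A$. But $(\eta-\beta,\beta)<-\xi_0$, while $\eta+\beta$ has $0<\xi<1$ and negative product with $\beta$.

For distinct $\delta,\epsilon\in X$ we now have $\delta\pm\epsilon'\notin\A$ and $\delta+\epsilon\notin\A$. Therefore $(\delta,\epsilon)=\xi_0$ and $\delta-\epsilon\in\A$. By (Z), $\A$ is orthocentric, with the set of points $\{0,\theta\}\cup X$.

\medskip
{\bf Case 2: there is a two-sided vector and $\xi_0<\frac12$.} Suppose that $\delta$ is two-sided and $\xi_0<\xi(\delta)<1-\xi_0$. Apply Lemma 4(ii) to $\delta,\delta'$, and then to $\delta-\beta=(\delta'+\beta)'$ and $\delta'-\beta=(\delta+\beta)'$. All four vectors have length $|\beta|$. Thus $\xi_0=(\delta,\beta)+(\delta',\beta)=|\beta|^2$, contrary to $s>0$. So $\xi$ takes only the values $\xi_0$ and $1-\xi_0$ on $\A_1$.

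Put $\beta_1=\beta$, and let $\beta_2$ be two-sided with $\xi(\beta_2)=\xi_0$. By Lemma 4(ii), $\beta_1+\beta_2$ is two-sided, so $\xi_0=\frac13$. The vectors $\beta_1,\beta_2$ and $\beta_3=(\beta_1+\beta_2)'$ have equal lengths, $\xi=\frac13$, and sum $\theta$. Their pairwise products therefore all equal $r=s/2$. Since $r<|\beta|^2$ and $|\beta|^2+2r=\frac13$, they are linearly independent and $0<3r<\frac13$.

Each $\beta_i,\beta_i'$ is a bad pair by (P2), so each $\beta_i$ can play the role of $\beta$. In particular $\beta_i-\beta_j\in\A$. A fourth vector with $\xi=\frac13$ would have product $\frac13$ or $r$ with each $\beta_i$, and three such numbers cannot add up to $\frac13$. By (Z), $\A$ is $K_{10}$, with $h=\theta/3$ and $g_j=\beta_j-h$.

\medskip
{\bf Case 3: there is a two-sided vector and $\xi_0=\frac12$.} By Lemma 4, $\xi=\frac12$ on $\A_1$. Rescale so that $\theta=2e$ with $|e|=1$. Then $\A_1=e+U$, where $U=-U\subset e^\perp\setminus\{0\}$. For $u,v\in U$ with $u\ne\pm v$, and $\rho\in\A_0$, we have:

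\smallskip
(U1) $u-v\in\A$ if and only if $(u,v)\ne-1$;

(U2) $|(u,v)|\le1$;

(U3) if $(\rho,u)\ne0$, then $u+\rho\in U$ or $u-\rho\in U$.

\smallskip
\noindent Here (U1) and (U3) follow from (P1) and (P3). If $(u,v)<-1$, then $e+u,\,-e-v$ is a bad pair with sum longer than $\theta$, and this proves (U2).

Call $u\ne\pm v$ {\it linked} if $|(u,v)|<1$, that is, if both $u\pm v\in\A$. Linked vectors are not collinear. Call $v\in U$ {\it special} if $2v\in\A$. By (Z) and (U1), $\A$ is determined by $U$ and its special vectors. By (U3), (U1) and $2(u+v)\notin\A$, we also have

\smallskip
(U4) if a special $v$ is linked to $u$ and $(u,v)\ne0$, then, after a possible change of sign of $v$, we have $u+2v\in U$ and $(u+2v,u)=1$.

\smallskip
Write $\beta=e+u_0$. Then $n_0=|u_0|^2<1$, and $u_0$ is not special. Let $V$ consist of $\pm u_0$ and the vectors linked to $u_0$. By assumption $V\ne\{\pm u_0\}$. Let $W=\{w\in U:(w,u_0)=1\}$, so that $U=V\cup W\cup-W$. The vectors of $W$ have length greater than 1, and by (U2) and (U3) none of them is special.

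Let $v\in V\setminus\{\pm u_0\}$ and $t=(v,u_0)$. The vectors $v\pm u_0$ have product $|v|^2-n_0$, and their difference is not in $\A$. So $v$ is special or $|v|^2=n_0$. Also $|v|\le1$, by the maximality of $\theta$. Hence {\it any two vectors of $V$ are equal, opposite or linked.} Moreover
\begin{equation}\label{t}
|t|<n_0.
\end{equation}
This is clear unless $v$ is special and $t\ne0$. In that case choose the sign as in (U4), so that $n_0=1-2t$ and $t>0$. Applying (U2) to $u_0+2v$ and $v$ gives $2|v|^2\le1-t$. Thus $2t^2<2n_0|v|^2\le(1-2t)(1-t)$, whence $t<\frac13<n_0$.

\medskip
{\it Suppose first that $W$ is empty.} By (U4), a special vector is orthogonal to all the other lines of $U$. If all the lines of $U$ are mutually orthogonal, then $\A$ is $D_n^I$.

Otherwise take $u\ne\pm v$ with $(u,v)\ne0$. Then no $w\in U$ is special, because one of $u\pm(v+w)$ would be in $U$, neither orthogonal nor parallel to $w$. So all vectors of $U$ have the same length. If $U=\{\pm u,\pm v\}$, then $\A$ is $K_7$.

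If there are more lines, take $u,v,w$ on any three of them. Let $a,b,c$ be the cosines of the angles between $w$ and $u$, $w$ and $v$, $u$ and $v$. By (U3) and the equality of lengths,
$$a+b\in\{0,\pm(1+c)\},\qquad a-b\in\{0,\pm(1-c)\}.$$
If neither vanished, we would have $|a|=1$ or $|b|=1$. So $|a|=|b|$. All cosines between distinct lines therefore have the same non-zero modulus. Choosing the signs so that $a=b<0$, we get $2|a|=1+c$, and hence $a=b=c=-\frac13$.

Thus the lines have representatives with all cosines $-\frac13$, so there are at most four of them. By (U3), $u+v+w\in U$, so there are exactly four. Hence $U$ is the set of vertices of a cube, and $\A$ is $K_{18}$ with $e_0=\theta$.

\medskip
{\it Suppose now that $w\in W$.} If $w$ were linked to some $v\in V$, then $v\ne\pm u_0$ and $(w\pm v,u_0)=1\pm t>0$. By (U2), (U3) and (\ref{t}), both vectors $w-u_0\pm v$ would belong to $V$. They would be linked, so $2(w-u_0)\in\A$. This is impossible, as $w-u_0\in\A$. Hence $(w,v)=\pm1$ for all $w\in W$ and $v\in V$.

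Fix $w$ and put $V_+=\{v\in V:(v,w)=1\}$. For distinct $u,v\in V_+$, (U2) and (U3) give $z=w-u-v\in U$. If $z\in\pm W$, then
$$1-(u,v)-|u|^2=\pm1,\qquad1-(u,v)-|v|^2=\pm1.$$
The value $-1$ is impossible because $|u|,|v|\le1$, and two values $+1$ give $u+v=0$. So $z\in V$, and $|w|^2-2=(z,w)=\pm1$. Therefore $|w|^2=3$ and $z\in V_+$.

Take a linear form separating the points of $V_+$, with values $a_1<\dots<a_k$ on them and value $a$ on $w$. Then $a-a_{k-1}-a_k\ge a_1$ and $a-a_1-a_2\le a_k$, that is, $a_{k-1}\le a-a_1-a_k\le a_2$. Hence $k=2$, or $k=3$ and the sum of $V_+$ is $w$.

Let $V_+=\{u_0,v\}$. Then $w=2u_0+v$ or $w=u_0+2v$. The first is impossible, since $w-v\in\A$ and $u_0$ is not special. So $w=u_0+2v$, and $v$ is special. The same applies to any element of $W$, up to the sign of $v$, and $(u_0-2v,u_0)\ne1$. Thus $W=\{w\}$, and $\A$ is $K_{10}$, with
$$2e=g_1-g_2,\qquad u_0=2h+g_3/2,\qquad v=g_3/2-h.$$

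Let $V_+=\{u_0,v,z\}$ and $w=u_0+v+z$. Every element of $W$ has the form $u_0\pm v\pm z$, and $u_0-v-z\notin W$. If $w-2z\in W$, then $z$ is special by (U1). Conversely, let $z$ be special. Then $z\perp u_0$, since otherwise $u_0\pm2z\in W$ for one sign by (U4), making $v$ and $z$ collinear. By (U3), $w-2z\in W$. Now $(w-2z,z)=\pm1$ gives $|z|=1$, and $(w,z)=1$ gives $z\perp v$. The same holds with $v$ and $z$ interchanged. They cannot both be special, because $(w,u_0)\ne n_0$.

If neither is special, then $W=\{w\}$. The vectors $u_0,v,z$ have equal lengths, and equal mutual products because each has product 1 with $w$. They are therefore independent, and $\A$ is $K_{15}$, with $2e=f_1-f_2$ and $V_+=\{g_j-f_3/2\}$.

If $z$ is special, then $W=\{w,w-2z\}$, and $\A$ is $K_{18}$, with $e_{1,2}=e\pm z$, $e_3=u_0+v$ and $e_0=u_0-v$. Proposition 3 is proved.

\section*{Proof of the classification and locus configurations.}

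We first check that the configurations of Theorem 2 satisfy (\ref{S}). In (a), the vectors neither parallel nor orthogonal to $P_i-P_j$ come in pairs $\pm(P_i-P_k),\pm(P_j-P_k)$. Each pair lies in one series and contributes $\pm(c_k-c_k)=0$. Cases (c), (e) and $K_{13}$ are root systems or their restrictions; $K_{13}$ is a restriction of $F_4$ with invariant multiplicities $p,q$.

In the other cases every plane has type (O), (T) or (B), and the listed values satisfy (\ref{T}) and (\ref{B}). For an isosceles triangle with legs $\omega,\omega'$ and base $\rho=\omega-\omega'$, relation (\ref{T}) is
$$m_\omega=m_{\omega'},\qquad m_\rho=2m_\omega(\omega,\omega')/|\rho|^2.$$
For example, the 105 pairs of lines of $K_{15}$ consist of 27 orthogonal pairs, the pairs in 18 isosceles triangles with bases $f_i-f_k$ or $g_j-g_l$, and those in 8 equilateral triangles.

Conversely, let $\A$ be reduced and irreducible and satisfy (\ref{S}). For $n=2$, Proposition 2 and the discussion after it give (a) with $N=2$, or (b), or $G_2$, or (a) with $N=3$ and $\sum c_i=0$.

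Let $n\ge3$. By Proposition 3 and the theorem of Cuntz and M\"uhlherr, $\A$ is orthocentric or linearly equivalent to $A_n$, $B_n$, $D_n^I$ or one of the 22 exceptional sets. It remains to find all admissible scalar products and multiplicities on these sets. We use (P1) in the following form: non-collinear vectors whose sum and difference are not in $\A$ are orthogonal.

\medskip
{\it Orthocentric sets.} By (P1) these include $A_n$ and $D_3^\emptyset=A_3$. The number $a_i=(P_j-P_i,P_k-P_i)$ does not depend on the choice of distinct $j,k\ne i$, and $|P_i-P_j|^2=a_i+a_j$. No four points are coplanar, since the segments joining a fifth point to each of them would all be orthogonal to their plane. So each triangle spans a plane of type (T). By (\ref{T}), $a_i\ne0$ and the multiplicities are proportional to $c_ic_j$, where $c_i=a_i^{-1}$.

At most one $a_i$ is negative, say $a_0$. The Gram matrix of the vectors $P_i-P_0$ is $(a_i\delta_{ij}+a_0)$. For $a_0<0$ it is positive semi-definite exactly when $\sum c_i\le0$, and degenerate exactly when $\sum c_i=0$. This is (a).

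\medskip
{\it The other classical sets.} For $D_n^I$ with $n\ge4$ or $|I|\ge2$, (P1) makes the $e_i$ orthogonal. Put $c_i=|e_i|^{-2}$. By (\ref{T}) we may normalise $m_{e_i\pm e_j}=c_ic_j$. The $(e_i+e_j)$-series of $e_i-e_j$ shows that $2m_{2e_i}/c_i-c_i$ does not depend on $i$, where $m_{2e_i}=0$ for $i\notin I$. This is (b).

For $K_7$, (P1) makes $e_1,e_2,e_3$ orthogonal, and (\ref{T}) gives the multiplicities. For $B_n$, (P1) forces the standard product, and the series along long roots force invariant multiplicities.

\medskip
{\it The exceptional sets.} Identify $\A$ with $R/J$, and let $(\cdot,\cdot)_0$ be the standard product. In this product all vectors of $\A$ have squared length at most 2. Let $\theta\in R_0$. If $(\delta,\theta)_0=0$, then $\delta\pm\theta\notin\A$, so $(\delta,\theta)=0$. Such $\delta$ span a hyperplane, because in type $E$ the roots orthogonal to a given root do. So the standard reflection $s_\theta$ preserves $(\cdot,\cdot)$. The $\theta$-series are its orbits, so by (\ref{S}) it also preserves the multiplicities.

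If $R_0$ is irreducible of rank $n$, the product is thus standard up to a factor. In the other eight cases, $\R^n$ is a sum of two non-isomorphic irreducible modules over the Weyl group of $R_0$, and the product may be rescaled separately on each. For $K_{10}$, $K_{15}$ and $K_{18}$ this gives the products in (d), and (\ref{T}) gives the multiplicities. The remaining five sets contain the following pairs, where a semicolon separates the two summands:
$$\begin{array}{ll}
E_6/A_1^2:&\frac12(1,1,1;\sqrt3),\quad\frac12(-1,-1,-1;\sqrt3),\\[2pt]
E_7/A_1^2:&\frac12(1,1,1,1;\sqrt2),\quad\frac12(1,-1,-1,-1;\sqrt2),\\[2pt]
E_7/A_1A_2:&\frac12(1,1,1;\sqrt3),\quad(-1,0,0;1/\sqrt3),\\[2pt]
E_7/A_2^2,\ E_8/A_2^2:&(s_1;s_2),\quad(s_1;-s_2),\qquad(s_i,s_i)_0=\frac23.
\end{array}$$
In each pair the sum and the difference are too long to be in $\A$. So the pair is orthogonal, and this again forces the standard product up to a factor.

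For $F_4$, equilateral triangles connect the three orbits of short roots under the Weyl group of $D_4$, so the multiplicities are invariant. For $K_{13}$, relation (\ref{B}) in the plane of $e_1+e_2$ and $e_3$ leaves exactly the parameters $p,q$.

In all the remaining cases we show that the multiplicities are unique up to a factor. The projections of the simple roots outside $J$ form a base of $R/J$, and every other positive vector is a sum of two positive ones. Their plane has type (T), (B) or $G_2$. In it all multiplicities are determined by those of the two indecomposable positive vectors, which have smaller height. By induction, the multiplicities are determined by their values on the base.

In each of these cases $J$ can be placed at the ends of the two long legs of the Dynkin diagram, so that it contains at most one neighbour of the branch node. The other nodes form a connected diagram. Two adjacent ones $i,j$ lie in a component of type $A$ of $J\cup\{i,j\}$, so their projections span a plane of type (T). By (\ref{T}), one multiplicity determines all the others. This gives $E_6,E_7,E_8$ and (e), and completes the proof of Theorem 2.

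\medskip
Recall from \cite{CFV} that a {\it locus configuration} has positive integer multiplicities and satisfies
$$\sum_{\beta\in\A_+\cap\Pi,\ \beta\ne\alpha}\frac{m_\beta(m_\beta+1)|\beta|^2(\alpha,\beta)^{2j-1}}{(\beta,x)^{2j+1}}=0\quad\mbox{on }(\alpha,x)=0$$
for all $\alpha\in\A_+$, all planes $\Pi\ni\alpha$ and $j=1,\dots,m_\alpha$. The locus configurations $A_n(m)$ and $C_{n+1}(m,l)$ of \cite{CFV} are the members of (a) and (b) in which all $c_i$ but one are equal and the vectors joining the exceptional index to the others have multiplicity 1.

\medskip
{\bf Corollary.} {\it The irreducible real locus configurations of rank at least two which satisfy the Main Identity are exactly the reduced crystallographic root systems with invariant multiplicities, $A_n(m)$ and $C_{n+1}(m,l)$.}

These are locus configurations by \cite{CFV}. For the converse, consider a plane of type (T), with multiplicities $m_{ik}=\kappa c_ic_k$. Together with (\ref{S}), the first locus equation says that $c_i=c_k$ or $m_{ik}=1$. So the triangle is equilateral, or it is isosceles with legs of multiplicity 1 and a shorter base of multiplicity at least 2.

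Next consider a plane of type (B), with $a=|\alpha|^2>b=|\beta|^2$. The equations for a short vector are
$$m_\alpha(m_\alpha+1)a\bigl(\tfrac a2\bigr)^{2j-1}+k(k+1)\tfrac{a+b}4\bigl(\tfrac{a-b}4\bigr)^{2j-1}=m_\beta(m_\beta+1)b\bigl(\tfrac b2\bigr)^{2j-1},$$
for $j=1,\dots,k$. For $k\ge3$ they are inconsistent by the Vandermonde determinant, since $a/2$ exceeds both $b/2$ and $(a-b)/4$. For $k=2$ they give $m_\alpha(m_\alpha+1)a^2=\frac34b^2-\frac3{16}(a-b)^2$, which is impossible. So $k=1$.

In (a) and (b) these two facts leave only root systems, $A_n(m)$ and $C_{n+1}(m,l)$. If a multiplicity in (d) vanishes, the configuration occurs elsewhere in the list. Otherwise $K_7$, $K_{15}$ and $K_{18}$ with positive multiplicities contain an isosceles triangle whose base is longer than its legs. So does each set in (e), where the base is a vector of $R_0$. In $K_{10}$ the triangle $h+g_j$, $2h-g_j$, $3h$ forces $b=5a$, and then $g_j-g_l$ has multiplicity $\frac15$. In $K_{13}$ we get $2q=1$, and then $2p+q$ is not an integer. This proves the corollary.

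\section*{Concluding remarks.}

Theorem 2 is complete in the setting of \cite{V}, that is, for reduced Euclidean configurations with real multiplicities. Two larger problems remain. For non-reduced configurations with positive multiplicities, Theorem 3 gives the possible sets, but we have not listed all scalar products and multiplicities on them. For indefinite or complex forms Theorem 1 still holds, but our classification argument uses positive definiteness throughout and does not apply.

The family $K_{15}$ passes through $E_6/A_2$ at $a=b$ and through $D_4$ at $a=2b$. Its restriction along $f_1-f_2$ is $K_{10}$. The corollary shows that, apart from $D_4$, it contains no locus configurations. It would be interesting to know whether its operators $L$ have higher quantum integrals.

\end{document}
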